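\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\lt}{\tilde\lambda}
\DeclareMathOperator*{\Res}{Res}

\title{Gravitational NMHV amplitudes without spurious poles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An expression is derived for the $n$-graviton NMHV tree amplitude, for every $n$, in which each term has only physical poles. It needs no reference spinor and no ordering of the gravitons. The numerators are built from determinants of Hodges' type, and each term contains at most two multi-particle propagators. Every pair of propagators that occurs is shown to be unavoidable, so that the number of terms is asymptotically within a factor of two of the least possible for a formula of this kind. The proof writes the amplitude as a residue on an algebraic surface and moves the contour to the points where lines on that surface cross. The same construction gives an expansion without spurious poles for every NMHV amplitude of N=8 super-gravity.
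\end{abstract}

\section{Introduction}

Gravitational MHV amplitudes are now well understood. Hodges (2011) used an N=7 super-symmetric recursion to find symmetrical expressions for six and seven gravitons, and these led him to a determinant valid for all $n$ (Hodges 2012). The NMHV amplitudes are in a less satisfactory state. The same recursion gave the six-graviton NMHV amplitude as nine terms, but with 18 spurious poles and with much of the permutation symmetry hidden. Hodges left both difficulties open.

Later formulas reach all $n$ but retain spurious poles. Drummond, Spradlin, Volovich and Wen (2009) had already solved the N=8 recursion as a sum over $(n-2)!$ orderings. Paranjape and Trnka (2023) replaced this by a sum of order $3^n$ products of MHV amplitudes. Trnka (2020) conjectured a formula with manifest $S_3\times S_{n-3}$ symmetry, and checked it up to ten points. In each case the individual terms are singular where the amplitude is not. This is also true of the standard MHV-vertex expansion, which moreover needs a correction from infinity when $n\ge12$ (Bianchi, Elvang and Freedman 2008; Belayneh, Cachazo and Leon 2024). Feynman diagrams have only physical propagators, but their number grows factorially. Local expressions can also be reconstructed at a given multiplicity; see arXiv:2612.19253 for recent work.

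Our main result, equation (\ref{main}), gives $M_n(1^-2^-3^-4^+\ldots n^+)$ for all $n$ with no spurious poles. It has $3(n-2)2^{n-3}+3$ terms, each with at most two multi-particle propagators, and its $S_3\times S_{n-3}$ symmetry is manifest. It is thus a gravitational counterpart of the local NMHV formulas of gauge theory (Hodges 2009; Arkani-Hamed, Bourjaily, Cachazo, Hodges and Trnka 2010). Section 7 shows that none of its pairs of propagators can be dispensed with, and section 8 extends the construction to the whole NMHV super-amplitude. A formula of polynomial size is not to be expected, since Zhang (2026) has extracted the permanent from these amplitudes.

We start from the rational-curve formula of Cachazo and Skinner (2012). The idea of moving its contour onto degenerate curves comes from Gukov, Motl and Neitzke (2004), in gauge theory, and Gomez (2016) has used double covers to factorize the scattering equations. The obstacle in gravity is that the determinant in the integrand is defined only on the solutions of the equations, and has to be continued away from them before any contour can be moved. The new ingredient is a continuation with only simple poles, whatever the value of $n$. It treats the three negative-helicity particles separately from the others, as the N=7 formalism does.

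\section{Notation and known formulas}

We take $n\ge5$ generic complex null momenta $p_i=\lambda_i\lt_i$ with zero sum. Couplings, factors of $i$, and an overall sign depending only on $n$ are suppressed. For a set $I$ of labels and a spinor $x$, put
\begin{equation}\label{PI}
P_I(x)=\sum_{i\in I}\an{xi}\lt_i,\qquad s_I=\sum_{i<j\in I}\an{ij}[ij],\qquad\hbox{so that}\quad [P_I(x)\,P_I(x')]=\an{xx'}s_I .
\end{equation}
A label used as an argument stands for its spinor $\lambda$. Unions of sets are written by juxtaposition, so that $aLj=\{a\}\cup L\cup\{j\}$.

Let $\psi_{ij}=[ij]/\an{ij}$. Hodges' matrix has entries
\begin{equation}\label{hodges}
\Phi_{ij}=\psi_{ij},\qquad \Phi_{ii}=-\sum_{j\ne i}\psi_{ij}\frac{\an{jx}\an{jx'}}{\an{ix}\an{ix'}} .
\end{equation}
It is independent of $x$ and $x'$, and annihilates the values at the $\lambda_i$ of any quadratic form. Its principal minor with $i,j,k$ deleted is $(\an{ij}\an{jk}\an{ki})^2\bar M$, and the MHV amplitude with negative helicities $r,s$ is $\an{rs}^8\bar M$ (Hodges 2012).

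More generally, let a symmetric matrix annihilate the $r$ independent columns of a matrix $K$. Its principal minors with $r$ labels deleted are a common factor $\det'$ times the squares of the corresponding minors of $K$. If only a set $N$ of $r-1$ labels is deleted, the remaining matrix has the null vector $p\mapsto K_{Np}$, formed from those minors. Hence it satisfies
\begin{equation}\label{adj}
\det=0,\qquad {\rm adj}_{pq}={\det}'\,K_{Np}K_{Nq}.
\end{equation}

An NMHV component of the N=8 super-amplitude is specified by eight triples $(i_A,j_A,k_A)$, namely the particles which carry the $A$-th Grassmann variable. For gravitons $1^-2^-3^-4^+\ldots n^+$, every triple is $(1,2,3)$. Let $\sigma_i\in{\mathbb C}^2$, let $(ij)=\det(\sigma_i,\sigma_j)$, and let $\Lambda(\sigma)$ be a spinor-valued quadratic form with resultant ${\rm R}(\Lambda)$. Up to a constant depending only on $n$, the product $M\,\delta^4(\sum p_i)$ equals
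\begin{equation}\label{CS}
\int\frac{d^6\Lambda\;{\rm R}(\Lambda)}{{\rm vol}\,GL(2)}\prod_i d^2\sigma_i\,\delta^2\big(\lambda_i-\Lambda(\sigma_i)\big)\;
\delta^6\Big(\sum_i\sigma_i\sigma_i\lt_i\Big)\,{\det}'H\prod_{A=1}^8(i_Aj_A)(j_Ak_A)(k_Ai_A).
\end{equation}
Here $H_{ij}=[ij]/(ij)$, and the diagonal is fixed by requiring $H$ to annihilate the values at the $\sigma_i$ of every cubic form. The quantity $\det'H$ is a principal minor with four labels deleted, divided by the product of the six factors $(ij)^2$ formed from those labels. The integral means the sum of residues at the solutions with ${\rm R}(\Lambda)\neq0$.

This is the degree-two formula of Cachazo and Skinner (2012) in homogeneous coordinates. It was proved by Cachazo, Mason and Skinner (2012), and one of its two determinants was identified with the resultant by Cachazo (2013).

\section{A surface and its lines}

A map of degree two has two branch points, $u$ and $v$. Put $\epsilon=\an{uv}$ and $\sigma=(\alpha,\beta)$, and use $GL(2)$ to take $\Lambda=(\alpha^2v-\beta^2u)/\epsilon$. Then $\alpha_i^2=\an{ui}$ and $\beta_i^2=\an{vi}$. Define
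$$
y_i=\alpha_i\beta_i,\qquad \{ij\}=\alpha_i\beta_j+\alpha_j\beta_i,
$$
$$
F=\tfrac12\sum_iy_i\lt_i,\qquad X_{ijk}=\tfrac12\big(y_i\an{jk}+y_j\an{ki}+y_k\an{ij}\big).
$$
The Schouten identity and the Vandermonde determinant give
\begin{equation}\label{brackets}
(ij)\{ij\}=\epsilon\an{ij},\qquad (ij)(jk)(ki)=2\epsilon X_{ijk}.
\end{equation}

The $y_i$ satisfy $y_i^2=q(\lambda_i)$, where $q(\lambda)=\an{u\lambda}\an{v\lambda}$ has discriminant $D=\epsilon^2$. As $q$ ranges over all non-zero quadratic forms, these equations define a projective surface $S\subset{\mathbb P}^{n-1}$. It covers the plane of the $q$'s, with branching along the $n$ lines $q(\lambda_i)=0$, and is a Kummer cover in the sense of Hirzebruch (1983). No three of the branch lines meet. So $S$ is smooth, and if $\Omega$ is the projective volume form of the plane, then
$$\omega=\frac{\Omega}{y_1y_2\cdots y_n}$$
is holomorphic on $S$. We normalize $\Omega$ so that $\Omega/D$ has residue $\an{w\,dw}$ on the conic $q=\an{w\lambda}^2$.

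We now transfer (\ref{CS}) to $S$, dropping numerical constants. Each $\sigma_i$ integral gives $\epsilon/y_i$, summed over the sign of $y_i$. The six delta-functions give $\epsilon^{-2}\delta^4(\sum p_i)\,\delta^2(F)$. By Lorentz invariance and homogeneity, the remaining measure, including the resultant, is $\epsilon^k\an{u\,du}\an{v\,dv}$ for some $k$.

To find $k$, apply the gauge transformation $u\to t^2u$, $\alpha\to t\alpha$. The factor $\an{u\,du}$, the $\sigma_i$ integrals, the six delta-functions, $\det'H$ and the final product have weights $4$, $n$, $-6$, $-(n+8)$ and $24$. These sum to 14, so $k=-7$. Since $\Omega\propto\epsilon\an{u\,du}\an{v\,dv}$, we obtain
\begin{equation}\label{onS}
M\;\propto\sum_{F=0,\;D\ne0}\Res\frac{\omega\,D\,W\,{\det}'(\epsilon H)}{F^1F^2},\qquad W=\prod_{A=1}^8X_{i_Aj_Ak_A}.
\end{equation}

The curve $D=0$ on $S$ consists of $2^{n-1}$ lines,
$$\ell_I:\qquad y_i=\an{wi}\quad(i\in I),\qquad y_i=-\an{wi}\quad(i\notin I),$$
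where complementary sets give the same line. By momentum conservation,
$$F=P_I(w)\quad\hbox{on }\ell_I .$$
Two lines meet only if they can be written as $\ell_I$ and $\ell_{Ij}$. They then meet at $w=\lambda_j$, and we call this point a {\em crossing}. With $\lambda=(1,z)$, local coordinates $e,f$ at a crossing are given by
\begin{equation}\label{local}
q=(z-z_j)^2+2(e+f)(z-z_j)+(e-f)^2,\qquad y_j=e-f,\qquad D=16ef.
\end{equation}
Thus $D$ vanishes simply on each line, and the crossings are transverse.

Momentum conservation says exactly that the components of $F$ are linear forms vanishing on $\ell_\emptyset$. They are otherwise arbitrary. Let $\hat F$ denote $F$ divided by a local equation for $\ell_\emptyset$. Its components are then general members of a linear system without base points. By Bertini's theorem the zeros of $\hat F$ are simple, and they avoid $D=0$. They are precisely the points summed over in (\ref{onS}).

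\section{Three partial amplitudes}

Let $\Pi=\{4,\ldots,n\}$, let $(a,b,c)$ be a cyclic permutation of $(1,2,3)$, and write $X=X_{123}$. We introduce two auxiliary labels by exchanging dual spinors:
$$a'=(\lambda_a,\lt_c,\sigma_a),\qquad c'=(\lambda_c,\lt_a,\sigma_c).$$
Let $G_b$ be the square matrix with rows $a',4,\ldots,n$ and columns $c',4,\ldots,n$, whose entries are
\begin{equation}\label{G}
G_{ij}=\psi_{ij}\{ij\}\quad(i\ne j),\qquad
G_{pp}=-\sum_{j\ne p}\psi_{pj}\left(y_j\frac{\an{jb}}{\an{pb}}+y_p\frac{\an{jb}^2}{\an{pb}^2}\right).
\end{equation}
The sum runs over the physical labels only. Define
$$N_b=\{ab\}\{bc\}\det G_b .$$
This is symmetric in $a$ and $c$. It is unchanged by $\sigma_i\to-\sigma_i$ for each $i$, by $(\alpha,\beta)\to(t\alpha,\beta/t)$, and by $\alpha\leftrightarrow\beta$. It is therefore a polynomial in the $y_i$ and the coefficients of $q$, and so is regular on the whole of $S$.

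{\bf Lemma (bordered determinant identity):} At the points summed over in (\ref{onS}),
\begin{equation}\label{border}
\sum_{b=1}^3\frac{N_b}{[ac]^2}=-16\,D^3X^4\,{\det}'(\epsilon H).
\end{equation}

{\bf Proof:} By (\ref{brackets}), $G_{ij}=\epsilon[ij]/(ij)$ for $i\ne j$. For the diagonal we use $\alpha_j^2=\an{uj}$ and the freedom of reference spinors in (\ref{hodges}), which give
$$\sum_{j\ne p}\psi_{pj}\{pj\}\an{jb}\alpha_j
=\alpha_p\sum_{j\ne p}\psi_{pj}\an{jb}y_j+\beta_p\frac{\an{up}}{\an{pb}}\sum_{j\ne p}\psi_{pj}\an{jb}^2
=-G_{pp}\an{pb}\alpha_p .$$
Since $\an{jb}\alpha_j$ is a cubic form in $\sigma_j$, it follows that $G_{pp}=\epsilon H_{pp}$ on the solutions.

Put $V=(ab)(bc)(ca)$. Applying (\ref{adj}) to the block indexed by $\Pi$ gives
$$\det G_b=-\epsilon^2V^2\,{\det}'(\epsilon H)\Big(\sum_{p\in\Pi}[cp](bp)(cp)\Big)\Big(\sum_{p\in\Pi}[ap](ap)(bp)\Big).$$
The equations $\sum_i\sigma_i\sigma_i\lt_i=0$ evaluate the two sums as $-[ca](ba)(ca)$ and $-[ac](ac)(bc)$. Hence
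$$\frac{N_b}{[ac]^2}=\epsilon^2V^3\,{\det}'(\epsilon H)\;\{ab\}\{bc\}(ca).$$
Direct expansion shows that the cyclic sum of $\{ab\}\{bc\}(ca)$ is $-V$. The result follows from $V=2\epsilon X$.

The amplitude is therefore a sum of three parts:
\begin{equation}\label{theta}
M\;\propto\;\sum_{b=1}^3\frac1{[ac]^2}\sum_{\hat F=0}\Res\frac{\Theta_b}{F^1F^2},\qquad
\Theta_b=-2^{4-n}\,\frac{\omega\,W N_b}{D^2X^4}.
\end{equation}
The parts correspond to the three trees on the vertices $1,2,3$, as in the matrix-tree expansions of Feng and He (2012). Until section 8 we consider only gravitons, so that $W=X^8$.

\section{Residues on the lines}

For $L\subseteq\Pi$, let $\phi^{aL}(w)$ be the matrix indexed by $L$ with entries
\begin{equation}\label{phi}
\phi^{aL}_{pq}=\psi_{pq},\qquad \phi^{aL}_{pp}=-\sum_{i\in aL,\;i\ne p}\psi_{pi}\frac{\an{ib}\an{iw}}{\an{pb}\an{pw}} .
\end{equation}
We border it with one row and one column, and define
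\begin{equation}\label{A}
A_{aL}(w)=\det\begin{pmatrix}\lt_c/\an{wa}&[cq]/\an{aq}\\[1mm] \lt_p/\an{wp}&\phi^{aL}_{pq}(w)\end{pmatrix}_{p,q\in L}.
\end{equation}
The first column consists of dual spinors, so $A_{aL}$ is a dual spinor. For empty $L$ it is $\lt_c/\an{wa}$. For $R\subseteq\Pi$, we define $\phi^{cR}$ and $A_{cR}$ by exchanging $a$ and $c$. Finally, put
$$E=[\,c\;A_{c\Pi}(a)\,].$$

{\bf Lemma (simple poles):} The form $\Theta_b$ vanishes to at least second order on $\ell_\emptyset$. Its only poles are simple ones, on the lines $\ell_{aL}$, $\ell_{abL}$ and $\ell_b$. With $R=\Pi\setminus L$, the residues are $T_I(w)\an{w\,dw}$, where
\begin{equation}\label{T}
\begin{aligned}
T_{aL}&=\an{ab}\an{bc}^4\frac{\an{wa}^3}{\an{wb}}\,[A_{aL}(w)A_{cR}(w)],\\
T_{abL}&=\an{bc}\an{ab}^4\frac{\an{wc}^3}{\an{wb}}\,[A_{aL}(w)A_{cR}(w)],\\
T_b&=\an{ba}\an{bc}\an{ca}^4\frac{\an{wb}^2}{\an{wa}\an{wc}}\,E .
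\end{aligned}
\end{equation}

{\bf Proof:} Poles can occur only where $D=0$. Approach a generic point of $\ell_I$, and put $r_i^2=\an{wi}$. Then $\sigma_i\to(r_i,r_i)$ for $i\in I$, and $\sigma_i\to(r_i,-r_i)$ otherwise. To leading order,
\begin{equation}\label{limit}
\{ij\}=2r_ir_j\ \ (i,j\in I),\qquad -2r_ir_j\ \ (i,j\notin I),\qquad -\frac{\epsilon\an{ij}}{2r_ir_j}\ \ (i\in I,\ j\notin I).
\end{equation}
In the $y_p$ term of $G_{pp}$, change the reference spinors from $(b,b)$ to $(b,w)$. The labels on the opposite side from $p$ then cancel, leaving
$$G_{pp}=\mp2r_p^2\sum_{i}\psi_{pi}\frac{\an{ib}\an{iw}}{\an{pb}\an{pw}}.$$
Here $i\neq p$ runs over the side containing $p$, and the upper sign is for $p\in I$. The label $b$ never contributes to this sum. There are three cases.

(1) Suppose that $a,b,c$ are on the same side. Then $X$ vanishes on the line, so $X^4/D^2$ has at least a double zero. This case includes $\ell_\emptyset$.

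(2) Suppose that $a\in I$ and $c\notin I$, so that $I=aL$ or $abL$. Remove a factor $r_i$ from each row and each column of $G_b$. The block with rows $a'L$ and columns $L$ becomes twice the corresponding block of (\ref{A}). The block with rows $R$ and columns $c'R$ becomes $-2$ times the transpose of the corresponding block of $A_{cR}$. All other entries are of order $\epsilon$.

The first block has one row too many and the second has one column too many. So the leading term of the determinant uses exactly one entry with $i\in a'L$ and $j\in c'R$. That entry is $-\epsilon[ij]/(2\an{wi}\an{wj})$, which supplies the first columns of $A_{aL}$ and $A_{cR}$. Thus
$$\det G_b\simeq-2^{n-4}(-1)^{|R|}\,\epsilon\,r_ar_c\prod_{p\in\Pi}\an{wp}\;[A_{aL}A_{cR}].$$
The remaining factors are as follows.
$$\begin{array}{c|ccc}
I&\{ab\}\{bc\}&X&\prod_i y_i/\an{wi}\\ \hline
aL&\epsilon\an{ab}r_c/r_a&\an{wa}\an{bc}&(-1)^{|R|}\\
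abL&-\epsilon\an{bc}r_a/r_c&-\an{wc}\an{ab}&(-1)^{|R|+1}
\end{array}$$
Hence $N_b$ cancels one power of $D=\epsilon^2$, and substitution gives the first two formulas.

(3) Suppose that $I=bJ$ with $J\subseteq\Pi$. Now $\{ab\}\{bc\}\simeq D\an{ba}\an{bc}/(4\an{wb}r_ar_c)$, and on the line $G_b$ splits into two square blocks. If $J$ is non-empty, its block has the null vector $\an{pb}\an{pw}$ once the $r_p$ are removed. Then $N_b/D$ vanishes on the line, and there is no pole.

If $J$ is empty, the diagonal entries are $-2r_p^2\Phi_{pp}$, and we may evaluate $\Phi_{pp}$ with reference spinors $(b,a)$. This gives $\det G_b=(-2)^{n-2}r_ar_c\prod_{p\in\Pi}\an{wp}\,E$. With $X=\an{wb}\an{ca}$ and $\prod_iy_i/\an{wi}=(-1)^{n-1}$, we obtain $T_b$. This completes the proof.

Next we need the poles of the functions $T_I$. For a partition $\Pi=L\sqcup\{j\}\sqcup R$, define
\begin{equation}\label{B}
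B_{L,j,R}=\frac{[P_{aL}(b)\,j]}{\an{bj}}\,[A_{aL}(j)A_{cR}(j)]+[A_{aL}(j)\,j]\,[j\,A_{cR}(j)].
\end{equation}

{\bf Lemma (crossings):} The $T_I$ have only simple poles, and these lie at crossings of two of the lines listed in (\ref{T}). Let $t_{I,j}$ be the value of $\an{wj}T_I(w)$ at $w=\lambda_j$. Then $t_{I,j}=-t_{Ij,j}$ for $j\notin I$, and
\begin{equation}\label{t}
\begin{aligned}
t_{aLj,j}&=\an{ab}\an{bc}^4\frac{\an{ja}^3}{\an{jb}}B_{L,j,R},&\qquad
t_{abL,b}&=\an{ab}^4\an{bc}^4[A_{aL}(b)A_{cR}(b)],\\
t_{abLj,j}&=\an{bc}\an{ab}^4\frac{\an{jc}^3}{\an{jb}}B_{L,j,R},&
t_{ab,a}&=-\an{ab}^3\an{bc}\an{ca}^3E .
\end{aligned}
\end{equation}
The remaining value $t_{bc,c}$ is obtained from $t_{ab,a}$ by exchanging $a$ and $c$.

{\bf Proof:} As $w\to\lambda_j$ with $j\in\Pi$, only row $j$ of $A_{aLj}$ is singular. Its first entry is $\lt_j/\an{wj}$. Its diagonal entry behaves as $h/\an{wj}$, where $h=[P_{aL}(b)\,j]/\an{bj}$. At $w=\lambda_j$ the rest of column $j$ is the contraction of $\lt_j$ with the first column, and $j$ drops out of the other diagonal entries. Expanding along row $j$,
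$$\an{wj}A_{aLj}\to hA_{aL}-\lt_j\,[jA_{aL}],\qquad \an{wj}A_{cRj}\to-hA_{cR}-\lt_j\,[jA_{cR}].$$
The second limit uses $[P_{cR}(b)\,j]=-[P_{aL}(b)\,j]$. So $\an{wj}[A_{aLj}A_{cR}]\to B_{L,j,R}$ and $\an{wj}[A_{aL}A_{cRj}]\to-B_{L,j,R}$.

The poles at $w=\lambda_b$ are explicit in (\ref{T}). At $w=\lambda_a$ the only singular entry of $A_{aL}$ has cofactor $\det\phi^{aL}(a)$. For non-empty $L$ this vanishes, because $\an{pb}\an{pa}$ is a null vector. For empty $L$ we obtain the stated $t_{ab,a}$, and (\ref{T}) gives the opposite value for $t_{b,a}$. The point $w=\lambda_c$ is treated in the same way.

{\bf Lemma (sum over channels):} Let $\eta$ be a generic dual spinor, and let $w_I$ solve $[\eta\,P_I(w)]=0$. Then
\begin{equation}\label{channels}
M_n=\sum_{b=1}^3\frac1{[ac]^2}\sum_I\frac{T_I(w_I)}{s_I},
\end{equation}
where $I$ runs over the sets $aL$ and $abL$ with $2\le|I|\le n-2$.

{\bf Proof:} Let $C\subset S$ be the smooth complete curve $[\eta\hat F]=0$, and choose the basis of dual spinors so that $F^1=[\eta F]$. Take the residue of $\Theta_b/(F^1F^2)$ along $C$, and apply the residue theorem to this 1-form. Its poles are the zeros of $\hat F$ and the intersections of $C$ with the polar lines. There is no pole on $\ell_\emptyset$, because of the double zero of $\Theta_b$.

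On a one-particle line $\ell_i$ we have $F=\an{wi}\lt_i$. The zero at $w=\lambda_i$ is the crossing with $\ell_\emptyset$, and is removed in $\hat F$. So $C$ does not meet $\ell_i$. It meets each other polar line once, transversely, at $w_I$. By (\ref{PI}) the residue there is $T_I(w_I)/s_I$, with a sign common to all the lines. This proves (\ref{channels}) up to a numerical constant.

To fix the constant, take the residue at $s_{aL}=0$ with $L$ and $R$ non-empty. There the total momentum of $aL$ is $w\mu$, with $w=w_{aL}$ and $\mu$ a dual spinor. The matrices $\phi^{aL}$ and $\phi^{cR}$ become submatrices of the Hodges matrices of the two MHV factors, $\bar M_L$ and $\bar M_R$. On the left, (\ref{adj}) gives
$$A_{aL}=-\bar M_L\an{aw}^2\Big(\sum_{p\in L}[cp]\an{wp}\Big)\Big(\sum_{p\in L}\an{ap}\lt_p\Big)=[ac]\an{aw}^4\bar M_L\;\mu .$$
On the right, contraction with $\mu$ turns the first column of $A_{cR}$ into the column of the internal particle. The null vector $\an{ib}\an{ic}$ then clears that column except for its top entry, and
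$$[\mu A_{cR}]=-\frac{[ac]\an{bc}}{\an{wb}\an{wc}}\det\phi^{cR}=-[ac]\an{bc}^3\an{wb}\an{wc}\bar M_R .$$
So $T_{aL}/[ac]^2=-\an{ab}\an{wc}\an{wa}^7\an{bc}^7\bar M_L\bar M_R$. The only other contribution to this channel has $b$ and $c$ exchanged. By the Schouten identity the two add to $\an{wa}^8\bar M_L\,\an{bc}^8\bar M_R$, which is the correct factorization.

\section{A local form for the NMHV amplitude}

The terms of (\ref{channels}) still have spurious poles, at $w_I=\lambda_j$. They cancel in pairs, as in the gauge-theoretic diagrams of Cachazo, Svr\v{c}ek and Witten (2004). Because they are simple, we can carry out the cancellation explicitly. The propagators are conveniently packaged in the dual spinors
\begin{equation}\label{pi}
\pi_{aL}=\frac{P_L(a)}{s_{aL}}\quad(L\ne\emptyset),\qquad \pi_a=\frac{\lt_b}{[ab]},
\end{equation}
with $\pi_{cR}$ and $\pi_c$ defined by exchanging $a$ and $c$.

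{\bf Theorem ($n$-graviton NMHV amplitude formula):} For every $n\ge5$,
$$M_n(1^-2^-3^-4^+\ldots n^+)=M^{(1)}+M^{(2)}+M^{(3)},$$
where, with the definitions (\ref{phi}), (\ref{A}), (\ref{B}) and (\ref{pi}),
\begin{equation}\label{main}
\boxed{\begin{aligned}
{}[ac]^2M^{(b)}={}&\sum_{L\sqcup\{j\}\sqcup R=\Pi}\frac{\an{ab}\an{bc}}{\an{jb}}\,B_{L,j,R}
\Big(\an{bc}^3\an{aj}[\pi_{aL}\pi_{aLj}]+\an{ab}^3\an{jc}[\pi_{cR}\pi_{cRj}]\Big)\\
&-\an{ab}^3\an{bc}^3\sum_{L\sqcup R=\Pi}[A_{aL}(b)A_{cR}(b)]\,[\pi_{aL}\pi_{cR}]\\
&+\an{ab}^2\an{bc}^2\an{ca}\,[\,c\;A_{c\Pi}(a)]\,[\pi_{a\Pi}\pi_{c\Pi}] .
\end{aligned}}
\end{equation}
The sets $L$ and $R$ may be empty. Every term has only physical poles, and contains at most two multi-particle propagators, each to the first power.

{\bf Proof:} Attach a dual spinor $\rho_I$ to each polar line. We take $\pi_{aL}$ for $\ell_{aL}$, $\pi_{cR}$ for $\ell_{abL}=\ell_{cR}$, and $\pi_{a\Pi}$ for $\ell_b$. By (\ref{PI}) and momentum conservation,
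\begin{equation}\label{Prho}
[P_{aL}(w)\,\pi_{aL}]=\an{wa},\qquad [P_{abL}(w)\,\pi_{cR}]=-\an{wc},\qquad [P_b(w)\,\pi_{a\Pi}]=\frac{\an{wb}\an{ca}}{\an{bc}} .
\end{equation}
On each polar line consider the 1-form
$$T_I(w)\,\frac{[\eta\rho_I]\,\an{w\,dw}}{[\eta P_I(w)]\,[P_I(w)\rho_I]} .$$
If $2\le|I|\le n-2$, the zero of $[P_I(w)\rho_I]$ is cancelled by a zero of $T_I$. The residue theorem then gives
\begin{equation}\label{partial}
\frac{T_I(w_I)}{s_I}=\sum_jt_{I,j}\,\frac{[\eta\rho_I]}{[\eta P_I(j)]\,[P_I(j)\rho_I]} .
\end{equation}
On the line $\ell_i$, with $i=a,b$ or $c$, both factors in the denominator vanish only at $w=\lambda_i$, where $T_i$ has a double zero. So for these lines the right side of (\ref{partial}), summed over $j\ne i$, is zero. We may therefore add it to (\ref{channels}).

Now collect the two terms belonging to the crossing of $\ell_I$ with $\ell_J$, where $J=Ij$. They have the same $P=P_I(j)=P_J(j)$, and opposite coefficients $t$. By the Schouten identity their sum is
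\begin{equation}\label{pair}
\frac{t_{J,j}}{[\eta P]}\left(\frac{[\eta\rho_J]}{[P\rho_J]}-\frac{[\eta\rho_I]}{[P\rho_I]}\right)=t_{J,j}\,\frac{[\rho_J\rho_I]}{[P\rho_I][P\rho_J]} .
\end{equation}
Both $\eta$ and the spurious pole have disappeared.

Substitute (\ref{t}) and (\ref{Prho}) into (\ref{pair}). The crossings $(aL,aLj)$ and $(abL,abLj)$ give the first line of (\ref{main}). The crossings $(aL,abL)$ give the second line, and $(b,ab)$ gives the third. The crossing $(b,bc)$ gives zero, since $\ell_b$ and $\ell_{bc}=\ell_{a\Pi}$ carry the same $\rho$.

It remains to inspect the denominators. The quantities $A$ and $B$ have only angle brackets in their denominators, and each term contains just two of the $\pi$'s. Since $s_{a\Pi}=\an{bc}[bc]$ and $s_{c\Pi}=\an{ab}[ab]$, the prefactors cancel every angle bracket between two negative-helicity labels. What can remain is $\an{pi}$ with $p$ of positive helicity, $[ki]$ with $k$ of negative helicity, and at most two distinct multi-particle invariants $s_{kL}$. These are all poles of the amplitude itself. This completes the proof.

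Formula (\ref{main}) is symmetric in the labels of $\Pi$ and under $a\leftrightarrow c$, so the sum over $b$ has manifest $S_3\times S_{n-3}$ symmetry. Two-particle brackets can occur squared in individual terms, as they do in the principal-minor form of Hodges' determinant. For $n=6$ the formula is longer than the nine terms of the N=7 recursion. Its advantages are locality, symmetry, and its rate of growth with $n$.

Trnka (2020) conjectured that his expression splits into three partial amplitudes, each free of spurious poles. The $M^{(b)}$ show that the amplitude has a splitting of this kind for all $n$. We have not compared them with his three parts.

The case $n=5$ is small enough to check by hand. The conjugate of the tree formula of Nguyen, Spradlin, Volovich and Wen (2009) is, with our overall sign,
$$M_5=-[45]^6\sum_{b=1}^3\frac{\an{ab}\an{bc}}{[ab][bc][a4][a5][c4][c5]} .$$
Take $\lambda_b=(0,1)$, and $\lambda_i=(1,z_i)$ with $(z_a,z_c,z_4,z_5)=(0,1,3,-1)$. Take
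$$\lt_a=(1,2),\quad\lt_b=(-1,4),\quad\lt_c=(-2,-3),\quad\lt_4=(1,0),\quad\lt_5=(0,1),$$
with both brackets defined as $2\times2$ determinants. Then $[ac]=1$, and the three lines of (\ref{main}) give
$$\frac{71}{99}-\frac{181}{264}-\frac1{33}=\frac1{792},$$
which is the corresponding term of $M_5$.

\section{The pairs of propagators are unavoidable}

The pairs of multi-particle propagators in (\ref{main}) all have the form $s_I,s_{Ij}$. This is forced by the amplitude.

{\bf Theorem (necessary pairs):} Let $I$ contain exactly one negative-helicity graviton, with $3\le|I|\le n-4$, and let $j\notin I$. Suppose that $M_n$ is written as a sum of polynomials divided by products of two-particle brackets and invariants $s_K$. Then some denominator contains both $s_I$ and $s_{Ij}$.

{\bf Proof:} Fix generic $\lambda_i$. Let $Z$ be the linear space of momentum-conserving $\lt$'s with $P_I(j)=0$. Both $s_I$ and $s_{Ij}$ vanish on $Z$. We first show that no other $s_K$ with $2\le|K|\le n-2$ does so.

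The two components of $\lt$ vary independently over the same subspace of ${\mathbb C}^n$. So $s_K$ vanishes identically on $Z$ only if $P_K(x)$ does for some fixed $x\ne0$. This means that, for some $x'$ and $t$,
$$\an{xi}\,1_K(i)=\an{x'i}+t\an{ji}\,1_I(i)\qquad\hbox{for all }i,$$
where $1_K$ is the indicator function. Replacing $K$ by its complement if necessary, we may assume that two labels lie outside both $I$ and $K$. Then $x'=0$, and $t\ne0$ because $|K|\ge2$. It follows that $I\subseteq K$ and $x=t\lambda_j$, so that $K$ is $I$ or $Ij$.

If no denominator contained both invariants, the residue of $M_n$ on $s_I=0$ would therefore be regular at a generic point of $Z$. But this residue is a product of two MHV amplitudes, and on $Z$ the internal spinor $w$ is proportional to $\lambda_j$. The factor containing $j$ has at least five legs, and so has a non-zero collinear pole at $\an{wj}=0$. This is a contradiction.

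There are $3(n-1)2^{n-4}-O(n^2)$ such pairs. This is a lower bound on the length of any formula with only physical poles and at most two multi-particle propagators in each term. In (\ref{main}), summed over $b$, each pair occurs once if $j$ has negative helicity and twice if it has positive helicity. There are only $O(n^2)$ other terms. So the formula is asymptotically within a factor of two of the bound, and it attains the bound asymptotically when terms with the same pair are combined.

\section{The super-amplitude}

Consider now any NMHV component of N=8 super-gravity. Label the particles so that the eighth triple is $(1,2,3)$. In the N=7 formalism of Hodges (2011), these are the three particles in the multiplet of the negative-helicity graviton. Formula (\ref{theta}) holds with the appropriate $W$, which is now $X$ times seven other factors $X_{ijk}$.

From (\ref{brackets}) we have
\begin{equation}\label{Xinv}
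\frac1X=\frac{2\{ab\}\{bc\}\{ca\}}{D\,\an{ab}\an{bc}\an{ca}},
\end{equation}
and the numerator is a polynomial on $S$. So the poles of $\Theta_b$ still lie on the lines. They need no longer be simple, but their order is at most five. Every $X_{ijk}$ vanishes on $\ell_\emptyset$, where $X$ vanishes simply, so the double zero on that line persists.

Take $\rho_I=P_I(b)$ when $2\le|I|\le n-2$. For the one-particle lines, take $\rho_i=\lt_b$ when $i\ne b$, and $\rho_b=\lt_a$. For generic $\eta$ define
$$\Xi_I=\frac{\Theta_b\,[\eta\rho_I]}{[\eta F][F\rho_I]},\qquad U_{I,j}=-\Res_{w=\lambda_j}\;\Res_{\ell_I}\;\Xi_I .$$

{\bf Theorem (all NMHV components):} Every NMHV amplitude of N=8 super-gravity is
\begin{equation}\label{super}
M=\sum_{b=1}^3\frac1{[ac]^2}\sum\big(U_{I,j}+U_{Ij,j}\big),
\end{equation}
where the inner sum is over the crossings not on $\ell_\emptyset$. Each summand is independent of $\eta$. It is a polynomial divided by two-particle brackets and by powers of $s_I$ and $s_{Ij}$, where one-particle invariants are omitted. These powers are bounded independently of $n$.

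{\bf Proof:} On $C$ the spinor $F$ is proportional to $\eta$, so the residue of $\Xi_I$ along $C$ does not depend on $\rho_I$. Up to a common sign it is the 1-form used to prove (\ref{channels}). Where two polar curves cross transversely, the iterated residues in the two orders are opposite, whatever the orders of the poles. The residue theorem on $C$ therefore gives (\ref{channels}) with $T_I(w_I)/s_I$ replaced by $\Res_{w_I}\Res_{\ell_I}\Xi_I$, and with the sum taken over all lines having $2\le|I|\le n-2$. The constant in (\ref{CS}) is common to all components, so the normalization is unchanged.

On such a line $[F\rho_I]=\an{wb}s_I$, which vanishes only at a crossing. The residue theorem on the line thus turns its contribution into $\sum_jU_{I,j}$. On a one-particle line it gives $\sum_jU_{i,j}=0$. Moreover $U_{i,i}=0$, because near the crossing with $\ell_\emptyset$ the only polar curve of $\Xi_i$ is $\ell_i$. Adding these zeros and grouping by crossings proves (\ref{super}).

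If $\eta$ is changed to $\eta'$, then $\Xi_I$ changes by $\pm\Theta_b[\eta\eta']/([\eta F][\eta'F])$. This change is the same for every line, and near a crossing it has poles only on the two lines that meet there. Its two iterated residues cancel, so $U_{I,j}+U_{Ij,j}$ is independent of $\eta$.

Finally, use the coordinates (\ref{local}). For $i\ne j$, both $y_i$ and $1/y_i$ are power series in $e,f$ whose coefficients have only $\an{ij}$ in the denominator. By (\ref{Xinv}), the Laurent coefficients of $\Theta_b$ therefore have only angle brackets in their denominators. Taking the residues introduces bounded powers of $s_I$ and $s_{Ij}$ (or of $[i\rho_i]$ for a one-particle line), and of $[\eta P_I(j)]$. At least one of the two lines, say $\ell_K$, has $2\le|K|\le n-2$. Since $\eta$ is free, we may put $\eta=P_K(k)$ with $k\ne j$. Then $[\eta P_K(j)]=\an{kj}s_K$, and the result follows.

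No label in $\Pi$ is singled out in (\ref{super}). Averaging over $a\leftrightarrow c$ and summing over all components therefore gives the NMHV super-amplitude with manifest $S_n$ symmetry, and with only its physical poles. This form is less explicit than (\ref{main}), since its terms are Laurent coefficients of a determinant and may contain repeated propagators. We have not treated amplitudes beyond NMHV, where $S$ would have to be replaced by a space of covers of higher degree.

\section{References}

N. Arkani-Hamed, J. Bourjaily, F. Cachazo, A. Hodges and J. Trnka, A note on polytopes for scattering amplitudes, arXiv:1012.6030 (2010)

D. Belayneh, F. Cachazo and P. Leon, Computing NMHV gravity amplitudes at infinity, arXiv:2401.06114 (2024)

M. Bianchi, H. Elvang and D. Z. Freedman, Generating tree amplitudes in N=4 SYM and N=8 SG, arXiv:0805.0757 (2008)

F. Cachazo, Resultants and gravity amplitudes, arXiv:1301.3970 (2013)

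F. Cachazo, L. Mason and D. Skinner, Gravity in twistor space and its Grassmannian formulation, arXiv:1207.4712 (2012)

F. Cachazo and D. Skinner, Gravity from rational curves in twistor space, arXiv:1207.0741 (2012)

F. Cachazo, P. Svr\v{c}ek and E. Witten, MHV vertices and tree amplitudes in gauge theory, arXiv:hep-th/0403047 (2004)

J. M. Drummond, M. Spradlin, A. Volovich and C. Wen, Tree-level amplitudes in N=8 supergravity, arXiv:0901.2363 (2009)

B. Feng and S. He, Graphs, determinants and gravity amplitudes, arXiv:1207.3220 (2012)

H. Gomez, $\Lambda$ scattering equations, arXiv:1604.05373 (2016)

S. Gukov, L. Motl and A. Neitzke, Equivalence of twistor prescriptions for super Yang-Mills, arXiv:hep-th/0404085 (2004)

F. Hirzebruch, Arrangements of lines and algebraic surfaces, in {\em Arithmetic and Geometry,} vol.\ II, Birkh\"auser (1983)

A. Hodges, Eliminating spurious poles from gauge-theoretic amplitudes, arXiv:0905.1473 (2009)

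A. Hodges, New expressions for gravitational scattering amplitudes, arXiv:1108.2227 (2011)

A. Hodges, A simple formula for gravitational MHV amplitudes, arXiv:1204.1930 (2012)

D. Nguyen, M. Spradlin, A. Volovich and C. Wen, The tree formula for MHV graviton amplitudes, arXiv:0907.2276 (2009)

S. Paranjape and J. Trnka, Gravity amplitudes from double bonus relations, arXiv:2309.05710 (2023)

{\em Spurious-pole-free amplitude reconstruction from factorization,} arXiv:2612.19253 (2026)

J. Trnka, Towards the Gravituhedron: new expressions for NMHV gravity amplitudes, arXiv:2012.15780 (2020)

Y. Zhang, Color sums, helicity, and the complexity of gluon and graviton tree amplitudes, arXiv:2612.05160 (2026)

\end{document}
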